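\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ext}{\mathop{\rm ext}}
\begin{document}

\title{The critical fixed point of the covariant ${\rm O}(N)$ nonlinear sigma model flow\\ beyond two derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three dimensions the covariant functional renormalization group of the ${\rm O}(N)$ nonlinear sigma model is known to lose its critical fixed point once all four-derivative operators are retained. We trace this to the wave function renormalization of the fluctuation field. At $N=\infty$ this factor is the inverse of a local stiffness determined by the background action. If it is taken to be constant, arbitrary powers of the kinetic term do not yield a regular fixed point with a discrete spectrum for the optimized cutoff. With the correct factor, the complete truncation at any order of the derivative expansion has a fixed point with exactly one relevant direction for all sufficiently large $N$, and its exponents tend to the exact large-$N$ values. At fourth order we derive the beta functions and prove that the fixed point exists for all $N\ge13$. After a resummation that adds no coupling, it exists for every $N\ge3$.
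\end{abstract}

\maketitle

\section{Introduction}

The ${\rm O}(N)$ nonlinear sigma model describes Goldstone bosons and the critical behavior of isotropic magnets \cite{BZ}. In three dimensions it is not perturbatively renormalizable, yet it has a continuum limit at a second order phase transition. This makes it a benchmark for the background field version of the functional renormalization group (FRG) \cite{Wetterich}, on which much of the evidence for asymptotic safety \cite{Weinberg} of gravity rests. A reliable covariant method should find the transition, and should keep finding it when the truncation grows.

So far it has not. Codello and Percacci found a fixed point with two derivatives \cite{CP}, and one-loop flows of the four-derivative couplings were obtained in \cite{PZ}. Flore, Wipf and Zanusso then derived the complete fourth order system \cite{FWZ}. It had a fixed point only when the coupling $L_2$ of $(\partial\varphi\cdot\partial\varphi)^2$ was discarded. In that reduced system the exponent $\nu$ was off by up to $14\%$ and tended to $15/16$ rather than $1$ at large $N$. The authors expected higher operators to restore the fixed point, and named the measure and the background--fluctuation identities as other possible remedies.

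Later work has not settled the matter. The Monte Carlo renormalization group finds the fixed point \cite{WKW}, and the FRG of the linear model determines it precisely \cite{DePolsi}. Covariant flows with a radial coordinate \cite{PS}, or with splitting Ward identities at leading order in the curvature \cite{ER}, stop at two derivatives. A recent comparison of the linear and nonlinear models still lists the fourth order instability among the unclear points \cite{Shalaby}.

Here we compute the relation between the fluctuation propagator and the background action at $N=\infty$, and use it to close the flow. We obtain three results.
\begin{enumerate}
\item With the closure and optimized cutoff of \cite{FWZ}, at $N=\infty$ and $d=3$, no regular fixed point of the form $\int F(\partial\varphi\cdot\partial\varphi)$ has a discrete spectrum.
\item With the new closure, for $2<d<4$ and any order $M$, the truncation to \emph{all} invariant operators with at most $M$ derivatives has a fixed point with one relevant direction once $N$ is large enough. Its full spectrum at $N=\infty$ is given by Eq.~\eqref{spectrum}.
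\item In $d=3$ the complete fourth order system has such a fixed point for all $N\ge13$. If the exchange of a composite scalar is resummed, it has one for all $N\ge3$.
\end{enumerate}
These are statements about truncated flows. The closure is exact at $N=\infty$ and is an approximation at finite $N$.

Section \ref{geo} fixes the variables and Section \ref{frg} derives the closure. The fourth order beta functions are given in Section \ref{beta}, the fixed points are analyzed in Section \ref{phase}, and Section \ref{conc} concludes. Two appendices contain the traces and the inequalities.

\section{Geometry and invariants}\label{geo}

The field is a map $\phi:\mathbb R^d\to S^{N-1}$ with microscopic action $\frac12\zeta_\Lambda\int\partial_\mu\phi\cdot\partial_\mu\phi$. For a background $\varphi$ let $e_\mu=\partial_\mu\varphi$, let $\nabla_\mu$ be the pulled-back connection, and put $\Delta=-\nabla^2$ and $\Box\varphi=\nabla_\mu e_\mu$. We use
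\begin{equation}
X_{\mu\nu}=e_\mu\cdot e_\nu,\quad X=X_{\mu\mu},\quad
\hat X_{\mu\nu}=X_{\mu\nu}-\tfrac1d\delta_{\mu\nu}X,\quad
Y=\hat X_{\mu\nu}\hat X_{\mu\nu},\quad T=X_{\mu\nu}X_{\mu\nu}-X^2 .
\end{equation}
The curvature $\Omega_{\mu\nu}=[\nabla_\mu,\nabla_\nu]=e_\mu e_\nu^T-e_\nu e_\mu^T$ satisfies
\begin{equation}\label{bochner}
\tr\,\Omega_{\mu\nu}\Omega_{\mu\nu}=2T,\qquad e_\mu\cdot\Omega_{\mu\nu}e_\nu=-T,\qquad
\int\nabla_\mu e_\nu\cdot\nabla_\mu e_\nu=\int\big[(\Box\varphi)^2-T\big].
\end{equation}

Let $\vartheta$ be the distance from $\varphi(x)$ to $\phi(x)$, and $\hat n$ the initial unit tangent of the geodesic joining them. Instead of normal coordinates we use
\begin{equation}
\xi=\zeta_\Lambda^{1/2}\sin\vartheta\,\hat n,\qquad \sigma=\zeta_\Lambda^{1/2}\cos\vartheta .
\end{equation}
The vector $\xi$ is the fluctuation field and $\sigma$ is a composite scalar. Both are defined intrinsically and are smooth on the whole sphere. For a constant background $\xi$ reduces to the orthographic coordinate, used in the FRG in \cite{BPZ}. In calculations it is convenient to regard points of the sphere as unit vectors, so that $\zeta_\Lambda^{1/2}\phi=\sigma\varphi+\xi$.

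Local invariants are generated by the cosine of the distance between nearby values of the field,
\begin{equation}
W(x,y)=\varphi(x+\tfrac y2)\cdot\varphi(x-\tfrac y2)=1-\tfrac12X_{\mu\nu}y^\mu y^\nu+\tfrac1{4!}W_{\mu\nu\rho\lambda}y^\mu y^\nu y^\rho y^\lambda+\dots
\end{equation}
Indeed, every invariant density is a polynomial in scalar products of derivatives of $\varphi$. These products are linear combinations of the coefficients of $W$ and their $x$-derivatives. For $N>M$ there are no Gram relations up to order $M$, so the coefficients are independent variables.

We single out $X$ and denote all other coefficients, namely $\hat X_{\mu\nu}$, $W_{\mu\nu\rho\lambda}$ and so on, by $Y_A$. Each monomial operator then has a number $n$ of derivatives and a degree $j$ in the $Y_A$. To an invariant functional $\bar\Gamma$ we assign the \emph{stiffness}
\begin{equation}\label{K}
K(x)=2\,\frac{\delta\bar\Gamma}{\delta X(x)}\bigg|_{Y_A}.
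\end{equation}

Let $H$ be the covariant Hessian of $\bar\Gamma$. If $\varphi$ lies in a great subsphere, we call directions orthogonal to that subsphere transverse. On them $\nabla=\partial$. A transverse displacement $\varphi\to(1-\frac12\xi^2)\varphi+\xi$ changes $W$ at second order by
\begin{equation}\label{dW}
\delta W=-\tfrac12(\xi_+-\xi_-)^2-\tfrac12(\xi_+^2+\xi_-^2)(W-1),\qquad \xi_\pm=\xi(x\pm\tfrac y2).
\end{equation}
In particular $\delta X=(\partial\xi)^2-X\xi^2$. The transverse Hessian is therefore
\begin{equation}\label{Hperp}
H_\perp=-\partial_\mu K\partial_\mu-KX+H_Y,\qquad
\tfrac12\int\xi H_Y\xi=\int\frac{\delta\bar\Gamma}{\delta Y_A}\,\delta Y_A .
\end{equation}

\section{Functional RG and its closure}\label{frg}

We add the cutoff $\frac12\int\xi\cdot R_k(\Delta)\xi$, whose profile contains no running coupling. Let $\Gamma_k[\varphi,\xi]$ be the resulting effective average action and $\bar\Gamma_k[\varphi]=\Gamma_k[\varphi,0]$. With $t=\ln k$ and $\dot R=\partial_tR_k$, the exact flow \cite{Wetterich} is
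\begin{equation}\label{flow}
\partial_t\bar\Gamma_k=\tfrac12\Tr\big[\dot R\,\big(\Gamma_k^{(0,2)}[\varphi,0]+R_k\big)^{-1}\big].
\end{equation}
To close it one must express the fluctuation Hessian $\Gamma_k^{(0,2)}$ through $\bar\Gamma_k$. The choice of \cite{FWZ} is $Z_kH$ with a field-independent $Z_k$, optionally with a mass term.

At $N=\infty$ the true relation can be computed by the standard saddle point method \cite{MZ}. Take $\varphi$ in a fixed great subsphere and the mean fluctuation transverse. Impose $\sigma^2+\xi^2=\zeta_\Lambda$ by a multiplier $\lambda$ and integrate out the $N-O(1)$ transverse components. The finitely many remaining fields are classical, so
\begin{equation}\label{largeN}
\Gamma_k[\varphi,\xi]=\ext_{\sigma,\lambda}\Big\{\tfrac12\int\big[(\partial\sigma)^2+\sigma^2X+(\partial\xi)^2+\lambda(\sigma^2+\xi^2-\zeta_\Lambda)\big]+\tfrac N2\Tr\ln(-\partial^2+R_k+\lambda)\Big\}.
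\end{equation}
Slowly varying backgrounds lie on the branch $\sigma\neq0$. Stationarity gives, at $\xi=0$,
\begin{equation}
\lambda=-X+\sigma^{-1}(\partial^2\sigma),\qquad K=\sigma^2,\qquad \Gamma^{(0,2)}_{k}=-\partial^2+\lambda .
\end{equation}
The functional \eqref{largeN} depends on $\varphi$ only through $X$, so $H_Y=0$. Since $\sigma^{-1}(-\partial_\mu\sigma^2\partial_\mu)\sigma^{-1}=-\partial^2+\sigma^{-1}(\partial^2\sigma)$, comparison with \eqref{Hperp} yields
\begin{equation}\label{closure}
\Gamma_k^{(0,2)}[\varphi,0]=K^{-1/2}HK^{-1/2}
\end{equation}
on transverse modes, to all orders in derivatives.

Thus the wave function renormalization is $Z=1/K$, and it depends on the background. A constant $Z$ misses a term proportional to $L_2X$ in the propagator. That term is of leading order in $N$ and contains the very coupling that caused the instability.

From now on we use \eqref{closure} for all modes and all $N$. Equations \eqref{K}, \eqref{flow} and \eqref{closure} form a closed covariant flow for $\bar\Gamma_k$ alone. Like the local potential approximation, it neglects the anomalous dimension of the spin field, which is $O(1/N)$.

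All quantities below are in units of $k$. We write $s=q^2$, $P=s+R_k(s)$, $\int_q=\int d^dq/(2\pi)^d$ and $c=\int_q\dot R/P^2$. For $N=\infty$ and constant $X$, the Lagrangian $F(X)$ obeys the linear equation
\begin{equation}\label{linear}
\partial_tF=-dF+2XF'+\frac N2\int_q\frac{\dot R}{P-X}.
\end{equation}
This is the Legendre transform of the known large-$N$ flow of the potential of the linear model \cite{DM,Knorr}. Its singular point $X=0$ selects a unique analytic fixed point, with exponents $d-2,d-4,\dots$.

\section{Beta functions at fourth order}\label{beta}

We now set $d=3$ and use the optimized profile $R_k=(k^2-s)\Theta(k^2-s)$ \cite{Litim}, for which $c=1/(3\pi^2)$. The complete fourth order action is
\begin{equation}\label{ansatz}
\bar\Gamma_k=\tfrac12\int\big[\zeta X+\alpha(\Box\varphi)^2+L_1X_{\mu\nu}X_{\mu\nu}+L_2X^2\big].
\end{equation}
Convenient variables are
\begin{equation}
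m=N-2,\qquad z=\zeta/c,\qquad a=L_1/\zeta,\qquad b=(L_2+L_1/3)/\zeta .
\end{equation}
For $\alpha=0$ the Lagrangian is $\frac12\zeta(X+aY+bX^2)$, and $K=\zeta(1+2bX)$.

\paragraph*{Local truncation.}
The flow of $\alpha$ is fixed by the part of the trace that is quadratic in $\partial\varphi$. At that order the field dependence of $K^{-1/2}$ only adds a multiple of $\int X$. As in \cite{FWZ}, the sole contribution then comes from the term $-\alpha[(\Box\varphi)^2\xi^2-(\Box\varphi\cdot\xi)^2]$ in the Hessian:
\begin{equation}\label{alpha}
\partial_t\alpha=(1+m/z)\,\alpha+O(\alpha^2).
\end{equation}
The plane $\alpha=0$ is invariant, and at a fixed point in it with $z>0$ the remaining direction is irrelevant. On this plane the traces of Appendix \ref{traces} give
\begin{equation}\label{system}
\partial_tz=-z+f,\qquad \partial_t(za)=za+g,\qquad \partial_t(zb)=zb+h,
\end{equation}
where
\begin{align}
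f&=m-\tfrac43a+f_1,\nonumber\\
g&=\tfrac98+(2m+1)a+\big(\tfrac{788}{315}+\tfrac8{35}m\big)a^2+g_1,\label{fgh}\\
h&=m-\tfrac34-\tfrac23a+\tfrac83ab+\tfrac{136}{189}a^2+h_1,\nonumber
\end{align}
and
\begin{equation}\label{local}
f_1=-\tfrac45b,\qquad g_1=\tfrac{18}5b+\tfrac{32}{35}b^2+\tfrac{368}{105}ab,\qquad
h_1=-\tfrac{12}5b+\tfrac{248}{105}b^2+\tfrac{64}{63}ab .
\end{equation}
The coefficient of $m$ in $h$ is now independent of $b$. With constant $Z$ it is quadratic in $b$.

\paragraph*{Resummed truncation.}
In \eqref{largeN} the operator $X^2$ arises from the exchange of $\sigma$, with squared mass $\mu=-1/b$. We shall find $\mu\le1$ at the fixed point, which is comparable to the squared loop momentum. The local vertex therefore overestimates this exchange. The error is of relative order $1/N$, but it matters at small $N$.

We keep the momentum dependence, with the kinetic term dictated by \eqref{largeN}, by writing for $b<0$
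\begin{equation}\label{resummed}
\bar\Gamma_k=\ext_\sigma\int\Big[\tfrac12(\partial\sigma)^2+\tfrac12\sigma^2X-\frac{(\sigma^2-\zeta)^2}{8\zeta b}+\tfrac12\zeta aY\Big].
\end{equation}
The extremum has $\sigma^2=K=\zeta(1+2bX)+O(\partial^4)$. Hence \eqref{resummed} equals \eqref{ansatz} at $\alpha=0$, up to terms with six or more derivatives that contain no new coupling. The tree-level relation between a heavy scalar and a four-derivative coupling is familiar from chiral perturbation theory \cite{GL}.

We give the composite $\sigma$ a source and the cutoff $\frac12\int\sigma R_k(-\partial^2)\sigma$, so that the trace in \eqref{flow} extends over $(\xi,\sigma)$. The Hessian is that of the integral in \eqref{resummed}, taken at the extremum, with $\xi$ rescaled as in \eqref{closure}. The path integral still runs over maps into the sphere. The ansatz resembles a linear model in polar coordinates (compare \cite{PS}), but its flow is projected on gradients of $\varphi$ and no potential is tracked.

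This flow generates $(\Box\varphi)^2$. That operator is redundant, and we remove it as in the essential scheme \cite{BBF}. A $k$-dependent shift of $\xi$ by a multiple of $\Box\varphi$ adds to the flow a multiple of $\Box\varphi\cdot\delta\Gamma_k/\delta\xi\propto(\Box\varphi)^2+O(\partial^6)$. We choose the shift so that $\alpha$ stays zero.

Equations \eqref{system} and \eqref{fgh} then hold again, with $u=1/(1+\mu)=-b/(1-b)$ and
\begin{align}
f_1&=\tfrac45u+\tfrac{14}5u^2,\nonumber\\
g_1&=-\tfrac{18}5u+\tfrac{12}7u^2+\tfrac{32}{35}u^3-\tfrac{184}{105}\,a\,u(2+u),\label{res}\\
h_1&=\tfrac{12}5u+\tfrac{64}{35}u^2+\tfrac{836}{105}u^3-\tfrac{32}{63}\,a\,u(2+u).\nonumber
\end{align}
To first order in $b$ this agrees with \eqref{local}, as it must for a heavy $\sigma$.

\section{Fixed points and critical exponents}\label{phase}

The exponents $\theta$ are minus the eigenvalues of the stability matrix. Relevant directions have ${\rm Re}\,\theta>0$, and $\nu$ is the inverse of the relevant exponent.

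\subsection{Constant wave function renormalization}

We first ask whether higher operators alone repair the flow of \cite{FWZ}. At $N=\infty$ only transverse modes contribute, so by \eqref{Hperp} functionals of $X$ form a closed sector. For $d=3$, constant $X$, the optimized cutoff and no mass term, that flow is
\begin{equation}\label{old}
\partial_tF=-3F+XK+I(K,X),\qquad
I=\frac{N\zeta}{8\pi^2}\int_0^1\!ds\,\frac{\omega(s)}{D},
\end{equation}
where
\begin{equation}
K=2F',\qquad \zeta=K(0),\qquad \omega=s^{1/2}[2+\epsilon(1-s)],\qquad D=K(s-X)+\zeta(1-s).
\end{equation}
Here $\epsilon$ is the logarithmic $t$-derivative of the dimensionful prefactor $Z_k\zeta_k$ of the cutoff. At a fixed point $\epsilon=1-\eta$, where $\eta\ge0$ is the fluctuation anomalous dimension of \cite{FWZ}. We allow all $-2\le\epsilon\le1$, the lower limit being the condition that the cutoff grows with $k$.

Call a fixed point regular on $[0,X_1]$ if $F$ is twice continuously differentiable there and $D>0$ for $0\le s\le1$. Appendix \ref{ineq} proves that along every regular fixed point
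\begin{equation}\label{nogo}
V\equiv X+\partial_KI\neq0 .
\end{equation}
Perturbations with exponent $\theta$ satisfy
\begin{equation}
2V\delta F'=(3-\theta)\delta F+J_\theta(X)\,\delta F'(0),
\end{equation}
where the last term comes from varying $\zeta$ and $\epsilon$. By \eqref{nogo} this equation has no singular point. Regard $\delta F(0)$ and the coefficient of $J_\theta$ as two free constants. Requiring the latter to equal $\delta F'(0)$ is one homogeneous linear condition, so a nonzero solution exists for \emph{every} real $\theta$.

Regularity therefore never produces a discrete spectrum, in contrast to \eqref{linear}. The same mechanism is known from $f(R)$ gravity \cite{Dietz}. The argument does not cover a fluctuation mass, solutions outside the $X$ sector, or boundary conditions imposed by hand.

\subsection{All orders of the derivative expansion}

We return to the closure \eqref{closure}. Let $2<d<4$, with the usual continuation in $d$. Let the profile be smooth and compactly supported, with $P>0$ and $c>0$. Fix an even $M\ge4$ and keep all invariant operators with $2\le n\le M$ derivatives.

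Backgrounds in a fixed subsphere $S^M$ suffice to determine all beta functions. The Hessian then consists of $N-1-M$ identical transverse blocks and one block that does not depend on $N$. Moreover, \eqref{closure} is unchanged when $\bar\Gamma$ is multiplied by a constant. For the couplings $\gamma_i$ of $\bar\Gamma/N$ this gives
\begin{equation}\label{split}
\partial_t\gamma_i=(n_i-d)\gamma_i+{\cal T}^\perp_i(\gamma)+\tfrac1N{\cal T}'_i(\gamma),
\end{equation}
where ${\cal T}^\perp$ is the trace over one transverse block. Both ${\cal T}^\perp$ and ${\cal T}'$ are independent of $N$. They are smooth wherever $\zeta>0$ and the regulated inverse propagator on a constant background is positive on the support of $R_k$.

By \eqref{Hperp} the transverse block of \eqref{closure} is
\begin{equation}
\tilde H=-\partial^2-X+K^{-1/2}(\partial^2K^{1/2})+K^{-1/2}H_YK^{-1/2}.
\end{equation}
Start from a functional of $X$ alone and perturb it by an operator $O$ of type $(n,j)$. The trace changes by $-\frac12\Tr\,C\,\delta\tilde H$, where
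\begin{equation}
C=(\tilde H+R_k)^{-1}\dot R\,(\tilde H+R_k)^{-1}
\end{equation}
depends only on $X$, and $C(x,x)=c+O(\partial^2)$. There are two contributions.

First, $K^{-1/2}(\partial^2K^{1/2})$ changes by $K^{-1}\partial_\mu[K\partial_\mu(\delta K/2K)]$. After an integration by parts this contributes
\begin{equation}\label{first}
\frac12\int K\,\partial_\mu\Big(\frac{C(x,x)}K\Big)\,\partial_\mu\Big(\frac{\delta K}{2K}\Big).
\end{equation}
The first gradient contains at least three derivatives and the second at least $n-1$. So \eqref{first} has degree $j$ and at least $n+2$ derivatives.

Second, $H_Y$ contributes $-\int(\delta O/\delta Y_A)\langle\delta Y_A\rangle$, where the brackets replace $\xi\xi$ by $K^{-1/2}CK^{-1/2}$. By \eqref{dW}, $\delta Y_A$ consists of three kinds of terms:
\begin{itemize}
\item Terms without any $Y_B$. These lower the degree to $j-1$.
\item Derivatives of $\xi^2$ times a lower $Y_B$. The constant part of $\langle\xi^2\rangle=c/\zeta+O(\partial^2)$ drops out, so these keep $j$ and raise $n$.
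\item The term $-\xi^2Y_A$. By Euler's identity it gives $j(c/\zeta)\,O$, plus terms with the same $j$ and larger $n$.
\end{itemize}

Now set $1/N=0$ in \eqref{split}. The sector $j=0$ is invariant. By \eqref{first}, the loop contribution to a coupling in this sector depends only on couplings with fewer derivatives. At second order one finds $\zeta_*/N=c/(d-2)$. Since $n\ne d$, all higher couplings then follow uniquely by recursion. The regulated inverse propagator at this fixed point is $P>0$.

Order the operators by decreasing $j$, and at equal $j$ by increasing $n$. The two contributions above show that the stability matrix is triangular. Using $Nc/\zeta_*=d-2$, its diagonal gives
\begin{equation}\label{spectrum}
\theta_{n,j}=d-n-j(d-2).
\end{equation}
The only operator with $n=2$ is $X$, which has $\theta=d-2>0$. All others have $\theta\le d-4<0$.

The stability matrix is thus invertible, and the implicit function theorem applies to \eqref{split} with $1/N$ as parameter. Hence for each $M$ there is an $N_0(M)$ such that the complete order-$M$ truncation has an isolated fixed point for all $N>N_0(M)$. By continuity of the eigenvalues it has exactly one relevant direction, and its exponents converge to \eqref{spectrum}. The relevant eigenvalue is simple, so
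\begin{equation}
\nu=\frac1{d-2}+O(1/N).
\end{equation}

The values \eqref{spectrum} are those of the known large-$N$ theory \cite{MZ}, redundant operators included. There $X$ plays the role of the multiplier of dimension $2$, and each $Y_A$ that of a bilinear of fields of dimension $(d-2)/2$. For $d=3$ and $M=4$ the exponents are $1,-1,-2,-3$.

\subsection{Fourth order at finite $N$}

The fixed points of \eqref{system} are given by $z=f$ and
\begin{equation}
\Phi_1\equiv af+g=0,\qquad \Phi_2\equiv bf+h=0 .
\end{equation}
With ${\bf y}=(a,b)$ and $\Phi=(\Phi_1,\Phi_2)$ the flow reads
\begin{equation}
\partial_t\ln z=-1+f/z,\qquad \partial_t{\bf y}=-2{\bf y}\,\partial_t\ln z+\Phi/z .
\end{equation}
Let ${\sf A}=z^{-1}\partial\Phi/\partial{\bf y}$ and ${\bf p}=z^{-1}\partial f/\partial{\bf y}$. Linearizing, we find that the eigenvalues $\ell=-\theta$ solve
\begin{equation}\label{cubic}
(\ell+1)\det({\sf A}-\ell)-2\ell\;{\bf p}\cdot{\rm adj}({\sf A}-\ell)\,{\bf y}=0 .
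\end{equation}
Their product is $-\det{\sf A}$. Their sum is $\Sigma/z$, where
\begin{equation}
\Sigma=\partial_a\Phi_1+\partial_b\Phi_2-f-2(a\partial_af+b\partial_bf).
\end{equation}

Consider the rectangle
\begin{equation}
{\cal B}:\qquad 0\le a\le\tfrac1{10},\qquad -2\le b\le-1 ,
\end{equation}
on which $f>0$. Appendix \ref{ineq} establishes the following, for $N\ge13$ in the local system and for $N\ge3$ in the resummed one.
\begin{itemize}
\item[(i)] $\Phi_1<0$ at $a=0$ and $\Phi_1>0$ at $a=\frac1{10}$. Likewise $\Phi_2<0$ at $b=-2$ and $\Phi_2>0$ at $b=-1$.
\item[(ii)] $\det\partial\Phi/\partial{\bf y}>0$ on ${\cal B}$.
\item[(iii)] $\Sigma>0$ at the zeros of $\Phi$ in ${\cal B}$.
\end{itemize}
By (i) the map $\Phi$ has degree one on ${\cal B}$, and by (ii) each zero has index $+1$. So ${\cal B}$ contains exactly one fixed point. Its three eigenvalues have a negative product by (ii) and a positive sum by (iii). One of them is therefore real and negative, and the other two have positive real part.

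Together with \eqref{alpha}, this proves that \emph{the complete fourth order flow has a fixed point with exactly one relevant direction, for all $N\ge13$ in the local truncation and for all $N\ge3$ in the resummed one.} We do not claim that $13$ is the best threshold.

For large $N$ the fixed point equations give ${\bf y}=(0,-1)+O(1/N)$ and ${\sf A}={\rm diag}(3,1)+O(1/N)$. Equation \eqref{cubic} then yields $\nu=1-b\,\partial_bf/N+O(N^{-2})$, that is,
\begin{equation}
\nu_{\rm local}=1-\frac{4}{5N}+O(N^{-2}),\qquad
\nu_{\rm resummed}=1-\frac{9}{10N}+O(N^{-2}).
\end{equation}
The exact coefficient is $32/(3\pi^2)\approx1.08$ \cite{MZ}.

Table \ref{tab} lists the solution of $\Phi=0$ and of the cubic \eqref{cubic} for the resummed system. The entries were evaluated by hand and can be checked by substitution. For the listed $N\ge4$ the error in $\nu$ is below $2.5\%$, against up to $11\%$ for the reduced system of \cite{FWZ}. At $N=3$ the error is $6\%$. There, and marginally at $N=20$, the reduced system lies closer to the reference value.

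\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$N$ & 3 & 4 & 6 & 8 & 10 & 20 & $\infty$\\
\hline
$a_*$ & 0.0785 & 0.0355 & 0.0153 & 0.0094 & 0.0067 & 0.0027 & 0\\
$u_*$ & 0.6070 & 0.5794 & 0.5469 & 0.5324 & 0.5246 & 0.5111 & 1/2\\
$\nu$, resummed system & 0.670 & 0.731 & 0.820 & 0.869 & 0.898 & 0.952 & 1\\
\hline
$\nu$, Ref.~\cite{FWZ} without $L_2$ & 0.704 & 0.833 & 0.895 & 0.912 & 0.920 & 0.931 & 15/16\\
$\nu$, reference & 0.711 & 0.748 & 0.808 & 0.851 & 0.880 & 0.941 & 1\\
\hline
\end{tabular}
\caption{Fixed point of the resummed fourth order system in $d=3$. The reference values are from \cite{DePolsi} for $N=3,20$ and from \cite{Hasenbusch} for $N=4,6,8,10$.}
\label{tab}
\end{table}

\section{Conclusion}\label{conc}

The loss of the fixed point at fourth order comes from the way the covariant flow was closed. At large $N$ the fluctuation field is normalized by the local stiffness of the background. When this is ignored, even an arbitrary function of the kinetic term gives no regular fixed point with a discrete spectrum. When it is included, the fixed point survives at every order of the derivative expansion for large enough $N$, with the exact limiting exponents. At fourth order it is present with all couplings for $N\ge13$, and after the resummation \eqref{resummed} for every $N\ge3$.

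Several questions remain open. We have no bound on $N_0(M)$ that is uniform in $M$, so convergence of the expansion at fixed $N$ is not shown. The anomalous dimension has not been computed, and the finite-$N$ results use a single cutoff profile. Our exponents are less precise than those of the linear model \cite{DePolsi}. Finally, it would be worthwhile to test whether the relation \eqref{closure} has an analogue in gravity, where the same background approximation is common.

\appendix

\section{Evaluation of the traces}\label{traces}

Throughout, $d=3$ and $T=Y-\frac23X^2$. The optimized profile gives
\begin{equation}\label{mom}
\int_q\dot R\,s^l=\frac{3c}{3+2l},
\end{equation}
and $P=1$ on the support of $\dot R$. Angular averages follow from $\langle q\hat Xq\rangle=0$ and $\langle(q\hat Xq)^2\rangle=\frac2{15}s^2Y$.

We also need the covariant symbol of $-\nabla_\mu p(\Delta)\nabla_\nu$ for a function $p$. It follows from the Moyal product with $[-i\nabla_\mu,-i\nabla_\nu]=-\Omega_{\mu\nu}$. To first order in $\Omega$, with that term averaged over directions, it is
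\begin{equation}\label{symbol}
q_\mu q_\nu\,p-\Omega_{\mu\nu}\big(\tfrac12p+\tfrac23sp'\big).
\end{equation}

\paragraph*{Tangent modes.}
With $\delta X_{\mu\nu}=e_\mu\cdot\nabla_\nu\xi+e_\nu\cdot\nabla_\mu\xi$, the Hessian at $\alpha=0$ is the quadratic form
\begin{equation}
(K\delta_{\mu\nu}+2\zeta a\hat X_{\mu\nu})\big[\nabla_\mu\xi\cdot\nabla_\nu\xi-X_{\mu\nu}\xi^2+(e_\mu\cdot\xi)(e_\nu\cdot\xi)\big]+\zeta a(\delta\hat X_{\mu\nu})^2+\zeta b'(\delta X)^2 .
\end{equation}
Here $b'=b$ in the local system and $b'=0$ in the resummed one. In both, $K=\zeta(1+2bX)$.

After the rescaling \eqref{closure} the operator is $\Delta+U_2+U_4$, where the subscript counts background derivatives. Derivatives of $K$ contribute only total derivatives at this order. Put
\begin{equation}
E=e_\mu e_\mu^T,\qquad e_q=q_\mu e_\mu,\qquad w=\tfrac23a+4b',\qquad \gamma=2a+\tfrac13w .
\end{equation}
The symbol of $U_2$, a matrix of size $m+1$, is
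\begin{equation}
U_2=(2a\,q\hat Xq-X)\,{\bf 1}+(1+2as)E+w\,e_qe_q^T .
\end{equation}
The angular averages are
\begin{align}
\langle\tr\,U_2\rangle&=(\gamma s-m)X,\nonumber\\
\langle\tr\,U_4\rangle&=-2b\gamma sX^2-2maY-(2b'-\tfrac53a)T,\label{avg}\\
\langle\tr\,U_2^2\rangle&=\Big[m-\tfrac23-\tfrac43\gamma s+\big(\tfrac13\gamma^2+\tfrac2{27}w^2\big)s^2\Big]X^2
+\Big[(1+\gamma s)^2+\big(\tfrac8{15}(m+1)a^2+\tfrac8{15}aw+\tfrac1{45}w^2\big)s^2\Big]Y.\nonumber
\end{align}
In $\tr\,U_4$ the first term comes from expanding $1/K$, and the second from the non-derivative terms multiplying $\hat X_{\mu\nu}$. The third comes from the antisymmetric part $(2b'-\frac53a)\Omega_{\mu\nu}$ of the coefficient of $\nabla_\mu\xi\,\nabla_\nu\xi$, by \eqref{symbol} and \eqref{bochner}.

The heat kernel coefficient $\frac1{12}\tr\,\Omega^2=T/6$ enters $\Tr\,\dot R/P$ with the weight $2/[(4\pi)^{3/2}\Gamma(\frac12)]=3c/4$. Expanding \eqref{flow} therefore gives
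\begin{equation}\label{tangent}
fX+gY+hX^2=-\langle\tr\,U_2\rangle-\langle\tr\,U_4\rangle+\langle\tr\,U_2^2\rangle+\tfrac18T ,
\end{equation}
with $s\to\frac35$ and $s^2\to\frac37$ by \eqref{mom}. For $b'=b$ this is \eqref{fgh} with \eqref{local}. For $b'=0$ it is \eqref{fgh} with $f_1=g_1=h_1=0$. As a check, the terms of $g$ that are quadratic in the couplings do not depend on the closure, and they agree with those of $\beta_{L_1}$ in \cite{FWZ}.

\paragraph*{Composite scalar.}
The fluctuation $\chi$ of $\sigma$ adds
\begin{equation}
\chi(-\partial^2+\mu-2X)\chi+4\chi\,{\cal D}\xi,\qquad {\cal D}=e_\mu\cdot\nabla_\mu ,
\end{equation}
to the rescaled quadratic form. The omitted terms contribute total derivatives or higher orders. Let $G=1/P$ and $G_\sigma=1/(P+\mu)$. By the Schur complement, $f_1X+g_1Y+h_1X^2=\tilde\partial_t{\cal L}/c$. Here $\tilde\partial_t$ acts only on $R_k$, and ${\cal L}$ is the density of
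\begin{equation}
\Tr\ln\Big[1-G_\sigma\big(2X+4{\cal D}(G-GU_2G){\cal D}^\dagger\big)\Big].
\end{equation}
To fourth order, and apart from a multiple of $(\Box\varphi)^2$,
\begin{equation}\label{L}
{\cal L}=\int_q\Big\{-G_\sigma\big(2+\tfrac43sG\big)X-2G_\sigma^2\big\langle(X+2G\,e_q^2)^2\big\rangle+4G_\sigma G^2\langle e_q\cdot U_2e_q\rangle\Big\}-4\tau T ,
\end{equation}
with
\begin{align}
\big\langle(X+2G\,e_q^2)^2\big\rangle&=\big(1+\tfrac43sG\big)X^2+4s^2G^2\big(\tfrac19X^2+\tfrac2{15}Y\big),\nonumber\\
\langle e_q\cdot U_2e_q\rangle&=\tfrac13sT+as^2\big(\tfrac{46}{45}Y+\tfrac8{27}X^2\big).
\end{align}

The number $\tau$ is the coefficient of $T$ in $\Tr\,G_\sigma{\cal D}G{\cal D}^\dagger$. The curvature term of \eqref{symbol} contributes $T\int_qG_\sigma(\frac12G+\frac23sG')$. Expanding $G_\sigma$ to second order in the momentum carried by $e_\mu$ contributes
\begin{equation}
\int_qG\Big[\big(\tfrac13sG_\sigma'+\tfrac4{15}s^2G_\sigma''\big)\nabla_\mu e_\nu\cdot\nabla_\mu e_\nu+\tfrac2{15}s^2G_\sigma''(\Box\varphi)^2\Big].
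\end{equation}
Using \eqref{bochner} and integrating by parts in $s$ once, we get
\begin{equation}
\tau=\int_q\Big[\tfrac12GG_\sigma+\tfrac23sG_\sigma G'+\tfrac13sGG_\sigma'+\tfrac4{15}s^2G'G_\sigma'\Big].
\end{equation}
The last three terms are supported on $s>k^2$. Their $\tilde\partial_t$-derivative is $-3c/2$ times the integrand at $s=1^+$, where $G'=-1$ and $G_\sigma'=-u^2$. Hence
\begin{equation}
\tilde\partial_t\tau/c=-\tfrac12(u+u^2)+u+\tfrac1{10}u^2=\tfrac12u-\tfrac25u^2 .
\end{equation}
All other terms of \eqref{L} follow from
\begin{equation}
\tilde\partial_t\int_qG_\sigma^iG^{i'}s^l=-\frac{3c}{3+2l}\,(iu+i')\,u^i .
\end{equation}
Collecting the coefficients of $X$, $Y$ and $X^2$ gives \eqref{res}.

\section{Inequalities}\label{ineq}

\paragraph*{Proof of \eqref{nogo}.}
Differentiating the fixed point equation of \eqref{old} gives $VK'=\frac12K-I_X$. Suppose that $V=0$ at some point. Then $I_X=K/2$ there. Dividing the equation by the distance to that point and taking the limit gives
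\begin{equation}\label{second}
I_{KK}K'^2+2I_{KX}K'+I_{XX}+\tfrac12K'=0 .
\end{equation}
Regularity and $K(0)=\zeta>0$ imply $K>0$ and $X<1$.

In this paragraph $\langle\cdot\rangle$ denotes the average over $s\in[0,1]$ with weight $\omega/D^2$. The condition $I_X=K/2$ says that $(N\zeta/8\pi^2)\int\omega/D^2=\frac12$. Then $V=0$ becomes $\langle s\rangle=3X$. With $\kappa=-K'/K$, Eq.~\eqref{second} becomes
\begin{equation}\label{kappa}
\Big\langle\frac{K\,[1+\kappa(s-X)]^2}{D}\Big\rangle=\frac32\kappa ,
\end{equation}
so that $\kappa>0$.

Write $D=K(1-X)[s+r(1-s)]$ with $r>0$, and put $v=s/[s+r(1-s)]$. The left side of \eqref{kappa} is $\langle v\psi\rangle/(1-X)$, where $\psi(s)=[1+\kappa(s-X)]^2/s$ is convex. Since $v$ increases with $s$, we have $\bar s\equiv\langle vs\rangle/\langle v\rangle\ge\langle s\rangle=3X$. Jensen's inequality and $(1+x)^2\ge4x$ give
\begin{equation}
\langle v\psi\rangle\ge\langle v\rangle\,\psi(\bar s)\ge4\kappa\langle v\rangle(1-X/\bar s)\ge\tfrac83\kappa\langle v\rangle .
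\end{equation}
So \eqref{kappa} requires
\begin{equation}\label{need}
\langle v\rangle\le\tfrac9{16}(1-X).
\end{equation}

In the variable $v\in[0,1]$ the weight is proportional to $\omega\,dv$. For $-2\le\epsilon\le1$,
\begin{equation}
\frac{d\ln\omega}{d\ln s}\ge\frac12-\frac s{3-s}\ge0 .
\end{equation}
If $r\ge1$, the weight is increasing both in $v$ and in $s$. Then $\langle v\rangle\ge\frac12$ and $X\ge\frac16$, and \eqref{need} fails because $\frac12>\frac{15}{32}$.

If $r<1$, then $s\le v$ and $d\ln s/d\ln v\ge1$. Hence $\omega/[v^{1/2}(3-v)]$ is nondecreasing in $v$. The mean of $v$ under the weight $v^{1/2}(3-v)$ is $\frac47$, so $\langle v\rangle\ge\frac47>\frac9{16}$, and \eqref{need} fails again. This proves \eqref{nogo}.

\paragraph*{Local system, $m\ge11$.}
Here
\begin{align}
\Phi_1&=\tfrac98+\tfrac{18}5b+\tfrac{32}{35}b^2+\big(3m+1+\tfrac{284}{105}b\big)a+\big(\tfrac{368}{315}+\tfrac8{35}m\big)a^2,\nonumber\\
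\Phi_2&=m-\tfrac34+\big(m-\tfrac{12}5\big)b+\tfrac{164}{105}b^2+\big(\tfrac{148}{63}b-\tfrac23\big)a+\tfrac{136}{189}a^2 .
\end{align}
On ${\cal B}$ we have $-2.42\le\Phi_1(0,b)\le-1.56$, and the coefficient of $a$ in $\Phi_1$ is at least $3m-4.41$. Also $\Phi_2(a,-1)\ge2.9$ and $\Phi_2(a,-2)\le10.3-m$. This gives (i). The bounds
\begin{equation}
\partial_a\Phi_1\ge3m-4.41,\quad \partial_b\Phi_2\ge m-8.65,\quad \partial_b\Phi_1\ge-0.06,\quad -5.4\le\partial_a\Phi_2<0
\end{equation}
give (ii). Finally $f\le m+1.6$ and $a\partial_af+b\partial_bf\le1.6$, so $\Sigma\ge3m-18>0$.

\paragraph*{Resummed system, $m\ge1$.}
On ${\cal B}$ we have $\frac12\le u\le\frac23$ and $du/db=-(1-u)^2$. Using $bu=b+u$,
\begin{align}
\Phi_1&=\tfrac98-\tfrac{18}5u+\tfrac{12}7u^2+\tfrac{32}{35}u^3+\big(3m+1-\tfrac{284}{105}u+\tfrac{22}{21}u^2\big)a+\big(\tfrac{368}{315}+\tfrac8{35}m\big)a^2,\nonumber\\
\Phi_2&=m-\tfrac34+\big(m+\tfrac{18}5\big)b+6u+\tfrac{162}{35}u^2+\tfrac{836}{105}u^3+\big[\tfrac43b-\tfrac23-\tfrac{32}{63}u(2+u)\big]a+\tfrac{136}{189}a^2 .
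\end{align}
The $a$-independent part of $\Phi_1$ decreases with $u$ and lies in $[-0.243,-0.132]$. The coefficient of $a$ also decreases with $u$ and is at least $3m-0.34$. Moreover $\Phi_2(a,-1)\ge0.80-0.27$ and $\Phi_2(a,-2)\le0.47-m$. This gives (i).

The same monotonicity shows that $\partial_b\Phi_1>0$ and $\partial_a\Phi_1\ge3m-0.34$. By inspection $\partial_a\Phi_2<0$. Further,
\begin{equation}
\partial_b\Phi_2\ge m+\tfrac{18}5+\tfrac43a-(1-u)^2\big(6+\tfrac{324}{35}u+\tfrac{836}{35}u^2\big)\ge m-0.55 ,
\end{equation}
because the subtracted term decreases for $u\ge\frac12$. This gives (ii).

We have $f\le m+\frac{16}9$ and $b\partial_bf=u(1-u)(\frac45+\frac{28}5u)\le\frac{17}{15}$. Therefore $\Sigma\ge3m-4.95$, which proves (iii) for $m\ge2$.

For $m=1$ we locate the zero more closely. As functions of $(a,u)$,
\begin{equation}
\Phi_1(0.075,0.60)<-0.005,\quad \Phi_1(0.08,0.61)>0.002,\quad
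\Phi_2(0.08,0.60)>0.06,\quad \Phi_2(0.075,0.61)<-0.018 .
\end{equation}
By the monotonicity just shown, the sign conditions (i) hold on the smaller rectangle $0.075\le a\le0.08$, $0.60\le u\le0.61$. It therefore contains the zero. On it $\partial_a\Phi_1\ge2.94$, $\partial_b\Phi_2\ge1.47$, $f\le2.43$ and $a\partial_af+b\partial_bf\le0.915$. Hence $\Sigma\ge0.15$, which completes the proof of (iii).

\end{document}
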